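\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\UT}{\operatorname{UT}}

\begin{document}

\title{A note on chains of prime ideals in domains of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field, we exhibit a two-generator graded domain of finite Gelfand--Kirillov dimension whose prime spectrum contains a copy of the power set of $\NN$. In particular, both chain conditions on prime ideals can fail for a finitely generated domain of polynomial growth. The domain is the algebra of the monoid generated by the free generators of a free nilpotent group of large class. Jespers and Okni\'nski showed that algebras of submonoids of finitely generated nilpotent groups of class two have finite classical Krull dimension. We show that for arbitrary submonoids this already fails in class three. We end with some questions.
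\end{abstract}

\maketitle

\section{Introduction}

We consider the extent to which the growth of a domain controls its prime ideals. Let $k$ be a field, and let $A$ be a $k$-algebra generated by a finite dimensional subspace $V$ containing $1$. The \emph{GK dimension} of $A$ is the infimum of the real numbers $d$ for which $\dim V^n=O(n^d)$, and $A$ has \emph{polynomial growth} if such a $d$ exists. By the \emph{classical Krull dimension} of $A$ we mean the supremum of the lengths of finite chains of prime ideals. Our general reference is Krause and Lenagan \cite{KL}.

The two dimensions agree when $A$ is commutative. In general, factoring out an ideal that contains a regular element lowers the GK dimension by at least one. So the classical Krull dimension is at most the GK dimension whenever all prime factors of $A$ are Goldie \cite[Chapter 3]{KL}. This covers noetherian algebras and PI algebras. Greenfeld, Leroy, Smoktunowicz and Ziembowski \cite{GLSZ} obtained finiteness results for certain graded algebras of small growth. Some hypothesis is needed, since Bergman \cite{Bg} constructed a finitely generated algebra of GK dimension two with an infinite ascending chain of primes. Constructions of this kind depend on monomial relations and do not produce domains. This leaves the question of whether a finitely generated \emph{domain} of polynomial growth must have finite classical Krull dimension.

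A basic supply of non-noetherian domains of polynomial growth is given by the algebras $k[S]$, where $S$ is a finitely generated submonoid of a torsion-free nilpotent group. Jespers and Okni\'nski \cite{JO} studied the primes of $k[S]$ for arbitrary submonoids $S$ of finitely generated nilpotent groups. For groups of class two, they proved that the classical Krull dimension of $k[S]$ is the Hirsch length of the group of fractions of $S$. Their proof uses the fact that the prime ideals of $S$ are then completely prime. They showed that this fact fails in class three, and their work leaves open whether the formula, or even finiteness, holds in higher class.

We answer both questions negatively. Let $N_c$ be the free nilpotent group of class $c$ on two generators $g_0,g_1$, and let $A_c$ be the subalgebra of $k[N_c]$ generated by $g_0$ and $g_1$, without their inverses. This algebra is graded by word length.

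\begin{theorem}\label{thm: main}
There is an integer $c_0$ with the following property. For every $c\ge c_0$ and every field $k$, the algebra $A_c$ has homogeneous prime ideals $P_J$, indexed by the subsets $J\subseteq\NN$, such that $P_I\subseteq P_J$ if and only if $I\subseteq J$.
\end{theorem}

\begin{cor}\label{cor: main}
Over every field there is a connected graded domain of finite GK dimension, generated by two elements of degree one, that has a chain of prime ideals order-isomorphic to $\mathbb R$. In particular, it has infinite classical Krull dimension and satisfies neither chain condition on prime ideals.
\end{cor}

The theorem of Jespers and Okni\'nski does not require $S$ to be finitely generated. In that generality, the restriction to class two is sharp.

\begin{theorem}\label{thm: three}
There is a submonoid $T$ of $N_3$ such that, for every field $k$, the algebra $k[T]$ has prime ideals $Q_J$, for $J\subseteq\NN$, with $Q_I\subseteq Q_J$ if and only if $I\subseteq J$.
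\end{theorem}

The proof has two ingredients. The first is that a factor of a Sturmian word is the only positive word representing its image in $N_3$. The closest result known to us is that of Rigo and Salimov \cite{RS}, who showed that distinct factors of one Sturmian word are distinguished by their numbers of scattered subwords of length at most two. We need to distinguish a factor from all other words, and we do this by a least squares argument.

The second ingredient realizes $k[T]$ as a corner of a homomorphic image of a finitely generated domain. Passing to finitely generated algebras through corners is the idea of the affinization method of Small and Bell \cite{Be,BSS}. To keep a domain we use the Diophantine representation of computably enumerable sets. Diophantine equations were earlier encoded in submonoids of nilpotent groups by Roman'kov \cite{Ro}, in his work on the membership problem.

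Section 2 contains the proofs. Section 3 discusses the limits of the construction and lists some questions.

\section{Proofs}

We first recall some standard facts about Sturmian words; see \cite[Chapter 2]{Lo}. Let $\alpha\in(0,1)$ be the irrational number with continued fraction $[0;1,2,3,\ldots]$. For $\rho\in\mathbb R$ and $n\ge0$, define the word $w(\rho,n)=w_1\cdots w_n$ over $\{0,1\}$ by
$$w_i\ =\ \lfloor i\alpha+\rho\rfloor-\lfloor (i-1)\alpha+\rho\rfloor .$$
It depends only on $n$ and on $\rho$ modulo $1$. Let $L$ be the set of all these words. We write $|w|$ for the length of a word, and $Y^*$ for the monoid generated by a set of words $Y$. A \emph{factor} of a word is a block of consecutive letters, and $w$ \emph{contains} $u$ if $u$ is a factor of $w$.

The factor of $w(\rho,n)$ of length $m$ starting at position $j+1$ is $w(\rho+j\alpha,m)$. Hence $L$ is closed under taking factors, and every word of $L$ extends within $L$ arbitrarily far in both directions.

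For $0\le\rho<1$, the partial sums of $w(\rho,n)$ are the numbers $\lfloor i\alpha+\rho\rfloor$. It follows that the words of length $n$ in $L$ correspond bijectively to the half-open arcs into which the points $0,-\alpha,\ldots,-n\alpha$ cut $\mathbb R/\ZZ$. Let $\mu(w)$ denote the length of the arc corresponding to $w$. Since an irrational rotation is minimal, $L$ is \emph{uniformly recurrent}: each $u\in L$ is contained in every sufficiently long word of $L$. Finally, the words of length $n$ in $L$ are the words $w(-j\alpha,n)$ with $0\le j\le n$. As $\alpha$ is a computable irrational number, membership in $L$ is decidable.

Let $\pi:\{0,1\}^*\to N_3$ be the monoid homomorphism with $\pi(0)=g_0$ and $\pi(1)=g_1$.

\begin{lemma}\label{lem: rigid}
If $w\in L$ and $u\in\{0,1\}^*$ satisfy $\pi(u)=\pi(w)$, then $u=w$.
\end{lemma}

\begin{proof}
For $\epsilon\in\{0,1\}$ consider the transformation
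$$(x,y,p,q,r)\ \longmapsto\ (x+1,\ y+\epsilon,\ p+y,\ q+xy,\ r+y^2)$$
of $\ZZ^5$. It multiplies the row vector $(1,x,y,xy,y^2,p,q,r)$ on the right by an integer matrix $M_\epsilon$. Give the eight entries of this vector the weights $0,1,1,2,2,2,3,3$. Each entry is changed by a linear combination of entries of smaller weight. Thus $M_0$ and $M_1$ generate a nilpotent group of class at most three, and $g_\epsilon\mapsto M_\epsilon$ defines a homomorphism on $N_3$.

Write $w=w(\rho,n)$ with $0\le \rho<1$, and put $y_i=w_1+\cdots+w_i=\lfloor i\alpha+\rho\rfloor$. Applying the transformations for $w_1,\ldots,w_n$ in turn takes the origin to
$$\Big(n,\ y_n,\ \sum_{i=0}^{n-1}y_i,\ \sum_{i=0}^{n-1}iy_i,\ \sum_{i=0}^{n-1}y_i^2\Big).$$
The same formula holds for an arbitrary word, and the resulting point depends only on the image of the word under $\pi$. So $u$ has length $n$, and its partial sums $z_i$ satisfy $z_n=y_n$ and give the same three sums. Put $\gamma_i=i\alpha+\rho-1/2$. Expanding the squares gives
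$$\sum_{i=0}^{n-1}(z_i-\gamma_i)^2\ =\ \sum_{i=0}^{n-1}(y_i-\gamma_i)^2.$$
A small increase in $\rho$ does not change $w$, so we may assume that none of the numbers $i\alpha+\rho$ is an integer. Then $y_i$ is the unique integer nearest to $\gamma_i$. The last equation forces $z_i=y_i$ for all $i<n$, and hence $u=w$.
\end{proof}

Next we join two given words by a word that occurs only rarely.

\begin{lemma}\label{lem: rare}
Let $u,v\in L$. There are arbitrarily long words $s$ such that $usv\in L$ and some word of $L$ of length $3|s|$ does not contain $s$.
\end{lemma}

\begin{proof}
Choose $R$ so that every word of length $R$ in $L$ contains both $u$ and $v$. Let $q_j$ be the denominator of the $j$th convergent of $\alpha$. The points $0$ and $-q_j\alpha$ of $\mathbb R/\ZZ$ are at distance less than $1/q_{j+1}$. So some $w\in L$ of length $q_j$ has $\mu(w)<1/q_{j+1}$. Since $q_j/q_{j+1}\to0$, there are arbitrarily long words $w\in L$ with
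$$|w|\ge R\qquad\text{and}\qquad |w|\,\mu(w)<1/9.$$
Extend such a word within $L$ by $R$ letters on each side. The letters added on the left contain $u$, and those added on the right contain $v$. We obtain a word $s$ containing $w$, with $usv\in L$ and $|s|\le |w|+2R\le 3|w|$.

The set of $\rho\in[0,1)$ for which $w(\rho,3|s|)$ contains $w$ has measure at most $3|s|\,\mu(w)<1$. Any $\rho$ outside this set gives a word of length $3|s|$ that does not contain $s$.
\end{proof}

Call a finite set $Y$ of nonempty words of $L$ \emph{admissible} if $L\cap Y^*$ is finite and each word of $L\cap Y^*$ has exactly one factorization into elements of $Y$. The empty set is admissible.

\begin{lemma}\label{lem: extend}
Let $Y$ be admissible and let $u,v\in L$. There is a word $s\notin Y$ such that $usv\in L$ and $Y\cup\{s\}$ is admissible.
\end{lemma}

\begin{proof}
Let $b\ge1$ bound the lengths of the words in $L\cap Y^*$. Suppose that a word of $L$ of length $n>b$ has a period $p\le b$, and let $a$ be the sum of its first $p$ letters. The sum of all its letters is within $p$ of $na/p$ and within $1$ of $n\alpha$. Hence $|\alpha-a/p|\le(b+1)/n$. There are only finitely many possible fractions $a/p$, so $n$ is bounded.

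We may therefore choose $s$ as in Lemma \ref{lem: rare} so that $|s|>b$ and $s$ has no period at most $b$. In particular $s\notin Y$. Let $z\in L$ be a word of length $3|s|$ that does not contain $s$.

Every $w\in L\cap(Y\cup\{s\})^*$ has the form
$$w\ =\ a_0\,s\,a_1\,s\cdots s\,a_m,\qquad a_i\in L\cap Y^*.$$
Since $|a_i|\le b<|s|$, every factor of $w$ of length $3|s|$ contains $s$. Thus $w$ does not contain $z$, and uniform recurrence bounds $|w|$. This proves that $L\cap(Y\cup\{s\})^*$ is finite.

We prove uniqueness by induction on $|w|$. Take two factorizations of $w$. If one of them does not use $s$, then $|w|\le b$. In that case neither uses $s$, and they agree because $Y$ is admissible. Otherwise, cutting each factorization at its first use of $s$ gives
$$w\ =\ a\,s\,w'\ =\ a'\,s\,w'',\qquad a,a'\in L\cap Y^*.$$
If $|a|\ne|a'|$, the two occurrences of $s$ overlap and $s$ has a period at most $b$, which is impossible. So $a=a'$ and $w'=w''$. The factorizations of $a$ agree by admissibility, and those of $w'$ agree by induction.
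\end{proof}

\begin{lemma}\label{lem: code}
There are a computably enumerable set $X$ of nonempty words of $L$ and a colouring $X\to\NN$ with the following properties:
\begin{enumerate}
\item every finite subset of $X$ is admissible, so that each word of $L\cap X^*$ has a unique factorization into elements of $X$;
\item for all $u,v\in L$ and $j\in\NN$, there is $s\in X$ of colour $j$ with $usv\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a computable enumeration $(u_n,v_n,j_n)$, $n\ge 0$, of $L\times L\times\NN$. By Lemma \ref{lem: extend} we can successively choose distinct words $s_n$ such that $u_ns_nv_n\in L$ and $\{s_0,\ldots,s_n\}$ is admissible. Let $X=\{s_0,s_1,\ldots\}$ and give $s_n$ the colour $j_n$. Both properties hold.

It remains to make the choices effective. Since $L$ is closed under factors, $L\cap Y^*$ is finite exactly when, for some $m$, no product of $m$ elements of $Y$ lies in $L$. For a given $m$ this is decidable, and when it holds, uniqueness of factorization is a finite check. So at each stage we can search through the pairs $(s,m)$ until we find one certifying that $s$ is a valid choice.
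\end{proof}

We now set up the passage to finitely generated monoids. Let $H=\ZZ^r$, and let $U=\UT_m(\QQ)$ be the group of upper unitriangular rational matrices. Let $\Gamma$ be the set of maps
$$f=(f',f''):H\longrightarrow \QQ\times U$$
for which $f'$ and the entries of $f''$ are polynomials with rational coefficients. This is a group under pointwise operations, with $\QQ$ taken additively. We form the semidirect product $\Gamma\rtimes H$ in which $(hfh^{-1})(z)=f(z+h)$. The next lemma is a familiar property of polynomial maps (compare Leibman \cite{Le}); we include a proof.

\begin{lemma}\label{lem: nilpotent}
Every finitely generated subgroup of $\Gamma\rtimes H$ embeds in $\UT_\ell(\QQ)$ for some $\ell$. In particular, it is torsion-free and nilpotent.
\end{lemma}

\begin{proof}
Embed $\QQ\times U$ block diagonally in $\UT_n(\QQ)$, where $n=m+2$. It is enough to treat a group $G$ generated by $H$ and finitely many elements of $\Gamma$. Let $\delta\ge1$ bound the degrees of the entries of these elements.

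The group $\Gamma\rtimes H$ acts on column vectors $p=(p_1,\ldots,p_n)$ of polynomials by
$$(f\cdot p)(z)=f(z)p(z),\qquad (h\cdot p)(z)=p(z+h).$$
Let $W$ be the finite dimensional space of vectors with $\deg p_i\le\delta(n-i)$ for all $i$. Order its monomial basis first by the index $i$ and then by degree. Each of our generators preserves $W$ and acts on it by a unitriangular matrix.

Suppose that $fh\in G$ acts trivially on $W$. Applying it to the constant vectors gives $f=1$. Applying it to the vectors $(p_1,0,\ldots,0)$ with $p_1$ linear then gives $h=0$. So $G$ acts faithfully on $W$.
\end{proof}

Let $\Gamma^+$ be the monoid of those $f\in\Gamma$ with $f'(z)\ge0$ for all $z\in H$. Let $C$ be the algebra of all functions $H\to k[U]$. For $f\in\Gamma^+$ define $\bar f\in C$ by
$$\bar f(z)\ =\ \begin{cases} f''(z)&\text{if } f'(z)=0,\\ 0&\text{if } f'(z)>0.\end{cases}$$
A sum of nonnegative numbers is zero only if each term is zero, so the map $f\mapsto\bar f$ is multiplicative. It also commutes with translations. Let $e\in C$ be the idempotent with value $1$ at $0$ and value $0$ elsewhere.

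\begin{lemma}\label{lem: corner}
Let $T\subseteq U$ and $S\subseteq\Gamma^+\rtimes H$ be submonoids. Suppose that
\begin{enumerate}
\item the nonzero values $\bar f(0)$, for $f\in S\cap\Gamma$, are exactly the elements of $T$;
\item $\bar f=e$ for some $f\in S\cap\Gamma$.
\end{enumerate}
Then there is an inclusion-preserving map $Q\mapsto Q^\dagger$ from the primes of $k[T]$ to the primes of $k[S]$, such that $k[T]/Q$ is a corner of $k[S]/Q^\dagger$. Moreover, for each $\tau\in T$ there is $\sigma\in S$ such that, for every $Q$, we have $\sigma\in Q^\dagger$ if and only if $\tau\in Q$.
\end{lemma}

\begin{proof}
The map $fh\mapsto\bar fh$ defines a homomorphism from $k[S]$ to the skew group algebra $C\rtimes H$. Let $R$ be its image. By (2), we have $e\in R$. The element $e\bar fhe$ is zero if $h\neq0$, and is $\bar f(0)e$ if $h=0$. By (1), we may therefore identify $eRe$ with $k[T]$.

For a prime $Q$ of $eRe$ put
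$$Q'\ =\ \{a\in R\ :\ eRaRe\subseteq Q\}.$$
This is an ideal of $R$ with $Q'\cap eRe=Q$. If $a,b\notin Q'$, then $eRaRe$ and $eRbRe$ are ideals of $eRe$ not contained in $Q$. Their product is not contained in $Q$, and so $aRb\not\subseteq Q'$. Thus $Q'$ is prime. Let $Q^\dagger$ be its preimage in $k[S]$. For the last statement, (1) and (2) provide an element $\sigma\in S$ whose image in $R$ is $\tau e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: three}]
Take $X$ as in Lemma \ref{lem: code} and put $T=\pi(X^*)$. For $J\subseteq\NN$, let $X_J$ consist of the words in $X$ whose colour is not in $J$, and put $F_J=L\cap X_J^*$. Let $Q_J$ be the $k$-span of $T\setminus\pi(F_J)$.

Suppose that $u,v\in X^*$ and $\pi(u)\pi(v)\in\pi(F_J)$. Lemma \ref{lem: rigid} gives $uv\in F_J$. Hence $u,v\in L$, and uniqueness of factorization gives $u,v\in X_J^*$. So $u,v\in F_J$, which shows that $Q_J$ is an ideal. By Lemma \ref{lem: rigid} again, $k[T]/Q_J$ has basis $F_J$, and the product of basis elements $u$ and $v$ is $uv$ if $uv\in L$ and is zero otherwise.

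If $J=\NN$, this algebra is $k$. Otherwise, let $a$ and $b$ be nonzero linear combinations of words in $F_J$. Let $u$ and $v$ be their largest words in the length-lexicographic order. By Lemma \ref{lem: code} there is $s\in X_J$ with $usv\in L$. In the free algebra, $usv$ is the largest word of $asb$, and so it has nonzero coefficient. As $usv\in F_J$, we get $asb\ne0$ in $k[T]/Q_J$. Hence $Q_J$ is prime.

Clearly $I\subseteq J$ implies $Q_I\subseteq Q_J$. For each $j\in\NN$, choose a word of $X$ of colour $j$ and let $\tau_j\in T$ be its image. Uniqueness of factorization and Lemma \ref{lem: rigid} give
\begin{equation}\label{eq: witness}
\tau_j\in Q_J\quad\Longleftrightarrow\quad j\in J.
\end{equation}
Thus $Q_I\subseteq Q_J$ implies $I\subseteq J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We apply Lemma \ref{lem: corner} twice, first to obtain finitely many generators and then to obtain two.

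Like every finitely generated torsion-free nilpotent group, $N_3$ embeds in some $\UT_m(\ZZ)$. Put $d=m(m-1)/2$. For $a\in\ZZ^d$, let $M(a)$ be the unitriangular matrix whose entries above the diagonal are the coordinates of $a$. Let $T$ be the monoid constructed above. Since $X$ is computably enumerable, so is $\{a\in\ZZ^d:M(a)\in T\}$. The Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma} states that every computably enumerable subset of $\ZZ^d$ is the projection of the set of integer zeros of an integer polynomial. So there are $r\ge d$ and $\Phi\in\ZZ[z_1,\ldots,z_r]$ with
$$T\ =\ \{M(z_1,\ldots,z_d)\ :\ z\in\ZZ^r,\ \Phi(z)=0\}.$$
Take $H=\ZZ^r$ and define $f,g\in\Gamma^+$ by
$$f(z)=\big(\Phi(z)^2,\ M(z_1,\ldots,z_d)\big),\qquad g(z)=\big(z_1^2+\cdots+z_r^2,\ 1\big).$$
Let $S_1$ be the monoid generated by $f$, $g$ and $H$. It is finitely generated, and $S_1\cap\Gamma$ is generated by the translates of $f$ and $g$. The nonzero values of $\bar f$ are exactly the elements of $T$, and $\bar g=e$. Hence Lemma \ref{lem: corner} applies to $T$ and $S_1$.

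By Lemma \ref{lem: nilpotent}, we may regard $S_1$ as a submonoid of some $\UT_\ell(\QQ)$. Choose monoid generators $b_1,\ldots,b_n$ of $S_1$ with $b_1=b_n=1$. Interpolating entry by entry, we find a unitriangular matrix $B(z)$ over $\QQ[z]$ with $B(i)=b_i$ for $1\le i\le n$. Now form $\Gamma$ afresh, with $U=\UT_\ell(\QQ)$ and $H=\ZZ$. Write $t$ for the generator $1$ of $H$, viewed in $\Gamma\rtimes H$. Put
$$\phi(z)\ =\ \Big(\prod_{i=1}^n(z-i)^2,\ B(z)\Big)\ \in\ \Gamma^+,$$
and let $S_2$ be the monoid generated by $t$ and $\phi t^{-n}$.

Every element of $S_2\cap\Gamma$ is a product of translates of $\phi$, so its image in $C$ takes values in $S_1\cup\{0\}$. For $1\le i\le n$, the monoid $S_2$ contains
$$\phi_i\ =\ t^i\,(\phi t^{-n})\,t^{n-i},\qquad\text{and}\qquad \phi_i(z)=\phi(z+i).$$
The function $\bar\phi_i$ is supported on $\{1-i,\ldots,n-i\}$ and has value $b_i$ at $0$. In particular $\bar\phi_1\bar\phi_n=e$. Hence Lemma \ref{lem: corner} applies to $S_1$ and $S_2$.

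By Lemma \ref{lem: nilpotent}, the group generated by $S_2$ is nilpotent. Let $c_0$ be its class; this does not depend on $k$. For $c\ge c_0$, the assignment $g_0\mapsto t$, $g_1\mapsto\phi t^{-n}$ induces a surjection $A_c\to k[S_2]$. Let $\widetilde P_J$ be the preimage of $(Q_J^\dagger)^\dagger$. These ideals are prime, and $I\subseteq J$ implies $\widetilde P_I\subseteq\widetilde P_J$. By \eqref{eq: witness} and two applications of the last statement of Lemma \ref{lem: corner}, there are monomials $\sigma_j$ in $g_0,g_1$ such that $\sigma_j\in\widetilde P_J$ if and only if $j\in J$.

Finally, let $P_J$ be the span of the homogeneous elements of $\widetilde P_J$. In a $\ZZ$-graded ring, the largest homogeneous ideal contained in a prime ideal is again prime. So each $P_J$ is prime, and $I\subseteq J$ implies $P_I\subseteq P_J$. As $\sigma_j$ is homogeneous, it lies in $P_J$ exactly when $j\in J$. This gives the converse.
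\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: main}]
Let $c\ge c_0$. The group $N_c$ is finitely generated, torsion-free and nilpotent. It is therefore orderable, so $k[N_c]$ is a domain, and it has polynomial growth \cite[Chapter 11]{KL}. Thus $A_c$ is a domain of finite GK dimension. Identify $\NN$ with $\QQ$ by a bijection. The ideals $P_J$ with $J=\{q\in\QQ:q<x\}$, for $x\in\mathbb R$, form the required chain.
\end{proof}

\section{Concluding remarks}

A chain of primes with Goldie factors has length at most the GK dimension. So the domain in Corollary \ref{cor: main} cannot be taken to be noetherian, and the primes cannot be taken to be completely prime.

The construction also does not give chains of primitive ideals. If $J\neq\NN$, the nonempty words of $F_J$ span a nonzero ideal of $k[T]/Q_J$, and this ideal is locally nilpotent by Lemma \ref{lem: code}(1). The Jacobson radical of a corner is the corresponding corner of the Jacobson radical, so $A_c/\widetilde P_J$ has nonzero radical. In particular, for $c\ge c_0$ the domain $A_c$ is not a Jacobson ring over any field.

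\begin{quest}
Can a finitely generated domain of finite GK dimension have an infinite chain of primitive ideals?
\end{quest}

The class $c_0$ depends on a Diophantine representation of $T$, and we have not tried to estimate it. The GK dimension of our example is correspondingly large. The algebra $A_2$ has classical Krull dimension three by \cite{JO}. Theorem \ref{thm: three} does not decide what happens for $A_3$, because $T$ is not finitely generated.

\begin{quest}
Does $A_3$ have finite classical Krull dimension? How small can the GK dimension of a finitely generated domain of infinite classical Krull dimension be?
\end{quest}

\begin{quest}
Does every finitely presented domain of finite GK dimension satisfy the ascending chain condition on prime ideals?
\end{quest}

\begin{thebibliography}{99}

\bibitem{Be} J. P. Bell, Examples in finite Gelfand--Kirillov dimension, \emph{J. Algebra} \textbf{263} (2003), 159--175.

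\bibitem{BSS} J. P. Bell, L. W. Small and A. Smoktunowicz, Primitive algebraic algebras of polynomially bounded growth, arXiv:1011.4133.

\bibitem{Bg} G. M. Bergman, Gelfand--Kirillov dimensions of factor rings, \emph{Comm. Algebra} \textbf{16} (1988), 2555--2567.

\bibitem{GLSZ} B. Greenfeld, A. Leroy, A. Smoktunowicz and M. Ziembowski, Chains of prime ideals and primitivity of $\ZZ$-graded algebras, \emph{Algebr. Represent. Theory} \textbf{18} (2015), 777--800.

\bibitem{JO} E. Jespers and J. Okni\'nski, Prime ideals in algebras determined by submonoids of nilpotent groups, \emph{Algebr. Represent. Theory} \textbf{19} (2016), 17--31.

\bibitem{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised edition, Graduate Studies in Mathematics 22, American Mathematical Society, 2000.

\bibitem{Le} A. Leibman, Polynomial mappings of groups, \emph{Israel J. Math.} \textbf{129} (2002), 29--60.

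\bibitem{Lo} M. Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{Ma} Yu. V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{RS} M. Rigo and P. Salimov, Another generalization of abelian equivalence: binomial complexity of infinite words, \emph{Theoret. Comput. Sci.} \textbf{601} (2015), 47--57.

\bibitem{Ro} V. A. Roman'kov, Undecidability of the submonoid membership problem for free nilpotent group of class $l\ge 2$ of sufficiently large rank, \emph{Izv. Math.} \textbf{87} (2023), 798--816.

\end{thebibliography}

\end{document}
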